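\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsfonts,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\DeclareMathOperator*{\osc}{osc}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title[The boundary of the fast escaping set]{The boundary of the fast escaping set and Wiman--Valiron covering for quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Julia set of a transcendental entire function is the boundary of its fast escaping set. We show that this can fail for quasiregular mappings in every dimension, and we determine the critical rate of growth in terms of the dilatation. For $K$-quasiregular mappings of the plane the identity holds if $\sum K^{-n}\log\log M^n(R,f)=\infty$, where $M^n$ is the iterated maximum modulus, and for every $K>1$ this condition is exact. In all dimensions the identity holds for mappings of positive order. We also prove an annulus covering theorem of Wiman--Valiron type, which answers a question of Bergweiler, Drasin and Fletcher.
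\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq 2$ and let $f\colon\R^m\to\R^m$ be a quasiregular mapping of transcendental type, that is, one with an essential singularity at infinity. Write $M(r,f)=\max_{|x|=r}|f(x)|$, let $M^n(r,f)$ be the $n$th iterate of this function of $r$, and fix $R>e$ with $M^n(R,f)\to\infty$. The \emph{fast escaping set} is
\[
A(f)=\{x\in\R^m\colon \exists L\in\N\ \forall n\in\N\colon |f^{n+L}(x)|\geq M^n(R,f)\}.
\]
It was introduced for entire functions in \cite{BH} and for quasiregular mappings by Bergweiler, Drasin and Fletcher \cite{BDF}, who proved that it is independent of $R$, is non-empty and has only unbounded components. The \emph{Julia set} $J(f)$, as defined by Bergweiler and Nicks \cite{BN}, consists of those $x$ for which $\R^m\setminus\bigcup_{n\geq1}f^n(V)$ has capacity zero for every neighbourhood $V$ of $x$. The components of $\R^m\setminus J(f)$ are the \emph{quasi-Fatou components}, and one of them is \emph{hollow} if its complement has a bounded component.

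For entire functions, much of the usefulness of $A(f)$ comes from the identity
\begin{equation}\label{JA}
J(f)=\partial A(f);
\end{equation}
see \cite{BH,RS1}. Bergweiler, Fletcher and Nicks \cite{BFN} proved that $J(f)\subset\partial A(f)$ for quasiregular mappings, and that \eqref{JA} holds when
\[
\lambda(f)=\liminf_{r\to\infty}\frac{\log\log M(r,f)}{\log\log r}
\]
is infinite. Nicks and Sixsmith \cite{NS} obtained \eqref{JA} for mappings without an unbounded hollow quasi-Fatou component. Whether \eqref{JA} always holds was left open in these papers, and the problem is recalled in \cite{BuFN}.

We show that \eqref{JA} does not always hold, and that the critical rate of growth is given by the combination
\[
H(f)=\bigl(K_I(f)K_O(f)\bigr)^{1/m}
\]
of the inner and outer dilatations. In the plane $H(f)$ is the usual dilatation $K(f)$.

\begin{theorem}\label{main}
Let $m\geq2$.
\begin{enumerate}
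\item Let $f\colon\R^m\to\R^m$ be a quasiregular mapping of transcendental type. If $\lambda(f)>H(f)$, or if $f$ has positive order, then $J(f)=\partial A(f)$.
\item There is a constant $H_0(m)\geq 1$, with $H_0(2)=1$, such that for every $H>H_0(m)$ there is a quasiregular mapping $f\colon\R^m\to\R^m$ of transcendental type with $\lambda(f)=H(f)=H$ and $J(f)\neq\partial A(f)$.
\end{enumerate}
\end{theorem}

Here positive order means that $\limsup_{r\to\infty}\log\log M(r,f)/\log r>0$. Unlike the hypothesis in \cite{BFN}, this concerns only a sequence of radii.

Theorem \ref{main} comes from finer results, which involve the iterated maximum modulus.

\begin{theorem}\label{suff}
Let $f\colon\R^m\to\R^m$ be a quasiregular mapping of transcendental type with
\begin{equation}\label{limsup}
\limsup_{n\to\infty}\frac{\log\log M^n(R,f)}{H(f)^n}=\infty.
\end{equation}
Then $J(f)=\partial A(f)$, and every hollow quasi-Fatou component of $f$ is bounded.
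\end{theorem}

In the plane a weaker hypothesis suffices for \eqref{JA}.

\begin{theorem}\label{plane}
Let $f\colon\C\to\C$ be a $K$-quasiregular mapping of transcendental type with
\begin{equation}\label{series}
\sum_{n=1}^\infty\frac{\log\log M^n(R,f)}{K^n}=\infty.
\end{equation}
Then $J(f)=\partial A(f)$.
\end{theorem}

Conversely, no lower bound for $M^n(R,f)$ that makes the series converge can imply \eqref{JA}.

\begin{theorem}\label{example}
Let $m\geq2$ and $H>H_0(m)$, and let $(\sigma_n)$ be a positive sequence with $\sum\sigma_nH^{-n}<\infty$. Then there is a quasiregular mapping $f\colon\R^m\to\R^m$ of transcendental type with $H(f)\leq H$ and $J(f)\neq\partial A(f)$, such that $\log\log M^n(e^2,f)\geq\sigma_n$ for all $n\in\N$.
\end{theorem}

Thus \eqref{series} is the exact growth condition in the plane, for every $K>1$. A series taken along the orbit $M^n(R,f)$ also occurs in the sharp condition of Rippon and Stallard \cite{RS2} for the fast escaping set to be a spider's web. For $m\geq3$ a small gap remains between Theorems \ref{suff} and \ref{example}.

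\begin{question}
Does $\sum H(f)^{-n}\log\log M^n(R,f)=\infty$ imply \eqref{JA} when $m\geq3$?
\end{question}

\begin{remark}
The mappings in Theorem \ref{example} have a sequence of large rings, each mapped into the next, as in Baker's wandering domain \cite{Baker}. We join consecutive rings by narrow necks, and keep the necks outside $J(f)$ by radial stretchings of exponent close to $H$. The convergence of the series gives the necks positive width. All the rings lie in one quasi-Fatou component, so the second conclusion of Theorem \ref{suff} fails for these mappings too.
\end{remark}

Our last result concerns the question posed in \cite{BDF}. By Wiman--Valiron theory \cite{Hayman}, a transcendental entire function maps small neighbourhoods of most points of maximum modulus over large annuli. This is how escaping points were first constructed \cite{E}, and \cite{BDF} asks whether quasiregular mappings have a similar property. They do. We write $B(x,r)$ for open balls and put $A(r,s)=\{y\colon r<|y|<s\}$. The role of the central index is played by
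\[
\nu(r)=\log\frac{M(r,f)}{M(r/2,f)},
\]
which tends to infinity with $r$ by Lemma \ref{growth} below.

\begin{theorem}\label{WV}
Let $f\colon\R^m\to\R^m$ be a $K$-quasiregular mapping of transcendental type. There exist $\gamma=\gamma(m,K)>0$ and a set $F\subset(0,\infty)$ of density zero such that if $|x|=r\notin F$ and $|f(x)|=M(r,f)$, then
\begin{equation}\label{cover}
f\bigl(B(x,r\nu(r)^{-\gamma})\bigr)\supset A\Bigl(e^{-\sqrt{\nu(r)}}M(r,f),\,e^{\sqrt{\nu(r)}}M(r,f)\Bigr).
\end{equation}
More precisely, for large $S$ the set $F\cap[S,2S]$ has outer measure at most $S\bigl(\min_{[S,2S]}\nu\bigr)^{-\gamma}$.
\end{theorem}

The covering result \cite[Proposition 5.1]{BDF} provides an annulus whose position cannot be prescribed, whereas the annulus in \eqref{cover} is centred at the maximum modulus. For large $r$ it contains spheres whose radii are not in $F$, so \eqref{cover} can be iterated. The set $F$ has finite logarithmic measure if $\nu(r)\geq(\log r)^{2/\gamma}$ for large $r$; we do not claim this in general.

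Section \ref{prelim} collects the facts that we use. Theorem \ref{suff} and Theorem \ref{main}~(i) are proved in section \ref{secsuff}, Theorem \ref{plane} in section \ref{secplane} and Theorem \ref{WV} in section \ref{secWV}. Section \ref{secex} contains the construction for Theorem \ref{example} and Theorem \ref{main}~(ii).

\section{Preliminaries}\label{prelim}

\subsection{Quasiregular maps}
Our reference is \cite{Rickman}. The dilatations $K_O(h)$ and $K_I(h)$ of a quasiregular mapping $h$ are the least constants for which
\[
|h'(x)|^m\leq K_O(h)J_h(x),\qquad J_h(x)\leq K_I(h)\min_{|\xi|=1}|h'(x)\xi|^m
\]
almost everywhere, and $h$ is $K$-quasiregular if both are at most $K$. They are submultiplicative under composition, so $H(f^n)\leq H(f)^n$. Non-constant quasiregular mappings are open. In the plane they have a Sto\"{\i}low factorization $h=g\circ\chi$, with $g$ holomorphic and $\chi$ quasiconformal with the same dilatation as $h$; see \cite{AIM}.

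\begin{lemma}[{\cite[Lemmas 3.3 and 3.4]{B}}]\label{growth}
Let $f$ be a quasiregular mapping of transcendental type and let $a>1$. Then $M(ar,f)/M(r,f)\to\infty$ and $\log M(r,f)/\log r\to\infty$ as $r\to\infty$.
\end{lemma}

We use the notation
\[
R_n=M^n(R,f),\qquad t_n=\log R_n,\qquad s_n=\log t_n.
\]
By Lemma \ref{growth}, $t_{n+1}/t_n\to\infty$ and $s_{n+1}-s_n\to\infty$. The sequences arising from two values of $R$ dominate each other after a shift of the index, so \eqref{limsup} and \eqref{series} do not depend on $R$.

If $|z|<R_n$, then $|f(z)|<R_{n+1}$. Hence for $x\in A(f)$ and $y\notin A(f)$ there exists $L$ such that, for every fixed $j\in\N$,
\begin{equation}\label{levels}
|f^{n+L}(x)|\geq R_n\quad\text{and}\quad|f^{n+L}(y)|<R_{n-j}\quad\text{for all large }n.
\end{equation}

\subsection{Some potential theory}
Let $h$ be a non-constant quasiregular mapping of a domain in $\R^m$. Put $\theta=J_h^{2/m}(h')^{-1}(h')^{-T}$ and $|\xi|_h=\langle\theta\xi,\xi\rangle^{1/2}$. Then, almost everywhere,
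\begin{equation}\label{ell}
K_O(h)^{-1}|\xi|^m\leq|\xi|_h^m\leq K_I(h)|\xi|^m.
\end{equation}
We call the continuous weak solutions of $\operatorname{div}(|\nabla u|_h^{m-2}\theta\nabla u)=0$ \emph{$h$-harmonic}. They obey the maximum and minimum principles. If $G$ is $m$-harmonic, then $G\circ h$ is $h$-harmonic, and if $G$ is continuous and $m$-superharmonic, then $G\circ h$ is a weak supersolution \cite[Chapters 7 and 14]{HKM}. In particular, $\log|h-a|$ is $h$-harmonic if $h$ omits $a$.

Suppose that $h$ is $K$-quasiregular in $2B$, the ball concentric with $B$ and of twice the radius. Harnack's inequality \cite[Theorem 6.2]{HKM}, applied to $\sup_{2B}u-u$ and $u-\inf_{2B}u$, gives $\Theta=\Theta(m,K)\geq1$ such that every $h$-harmonic $u$ satisfies
\begin{equation}\label{harnack}
\osc_Bu\leq\Theta\Bigl(\sup_{2B}u-\sup_Bu\Bigr),\qquad
\osc_Bu\leq\Theta\Bigl(\inf_Bu-\inf_{2B}u\Bigr).
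\end{equation}
Adding these, we obtain
\begin{equation}\label{decay}
\osc_Bu\leq\frac{\Theta}{\Theta+2}\osc_{2B}u.
\end{equation}
Next let $u=S-\log|h|$, where the constant $S$ is such that $u\geq0$ in $2B$. The weak Harnack inequality \cite[Theorem 3.59]{HKM}, applied to truncations of $u$, gives $c_0=c_0(m,K)\in(0,1)$ such that
\begin{equation}\label{weak}
\inf_Bu\geq c_0\inf_{B'}u
\end{equation}
for every ball $B'\subset B$ whose radius is at least a third of that of $B$.

Finally, let $u$ be a continuous function in $W^{1,m}(B(x_0,2r))$ whose oscillation on every sphere $\partial B(x_0,\rho)$, $r<\rho<2r$, is at least $\Delta$. The Sobolev embedding on spheres gives
\begin{equation}\label{sphere}
\Delta^m\leq C(m)\int_{B(x_0,2r)}|\nabla u|^m.
\end{equation}

The letters $c$ and $C$ denote positive constants which may change from line to line.

\section{Proof of Theorem \ref{suff}}\label{secsuff}

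As in \cite{BFN}, we compare the orbits of nearby points, using the fact that the iterates omit a set of positive capacity. The following lemma gives the comparison with the right dependence on the dilatation. Its proof adapts the proof of Harnack's inequality in \cite{GLM}. Put $\ell(y)=\log\log\max\{|y|,e\}$.

\begin{lemma}\label{osclemma}
Let $E\subset\R^m$ be a compact set of positive capacity. There exists $C=C(m,E)$ such that every quasiregular mapping $h\colon B(x_0,4r)\to\R^m\setminus E$ satisfies
\[
|\ell(h(x))-\ell(h(y))|\leq C\,H(h)\quad\text{for }x,y\in B(x_0,r).
\]
\end{lemma}

\begin{proof}
A dilation of the target changes $\ell$ by a bounded amount, so we may assume that $E\subset B(0,1)$, and also that $h$ is non-constant. Let $1-\omega$ be the capacitary potential of $E$ in $B(0,e)$. Then $\omega$ is $m$-harmonic in $B(0,e)\setminus E$, takes values in $[0,1]$ and tends to $1$ on $\partial B(0,e)$. Since $E$ has positive capacity, $\delta=1-\max_{|y|=1}\omega(y)$ is positive. The comparison principle gives $\omega(y)\leq1-\delta+\delta\log|y|$ for $1\leq|y|<e$. By the pasting lemma \cite[Lemma 7.9]{HKM},
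\[
G(y)=\begin{cases}1+\omega(y),&|y|<e,\\ 2-\delta+\delta\log|y|,&|y|\geq e,\end{cases}
\]
is a continuous $m$-superharmonic function in $\R^m\setminus E$.

Thus $v=G\circ h\geq1$ is a supersolution. Take $\eta\in C_0^\infty(B(x_0,4r))$ with $0\leq\eta\leq1$, $|\nabla\eta|\leq1/r$ and $\eta=1$ on $B(x_0,2r)$. The test function $\eta^mv^{1-m}$ gives
\[
(m-1)\int\eta^m|\nabla\log v|_h^m\leq m\int\eta^{m-1}|\nabla\log v|_h^{m-1}|\nabla\eta|_h.
\]
By H\"older's inequality and \eqref{ell},
\begin{equation}\label{logest}
\int_{B(x_0,2r)}|\nabla\log v|^m\leq CK_O(h)K_I(h)=CH(h)^m.
\end{equation}

The function $u=\max\{\log v,\log2\}$ is an increasing function of $\max\{|h|,e\}$, and $|u-\ell\circ h|$ is bounded in terms of $\delta$. Let $x,y\in B(x_0,r)$ and $r<\rho<2r$. By the maximum principle, $u\geq u(x)$ at some point of $\partial B(x_0,\rho)$. Also $u\leq u(y)$ at some point of this sphere. Otherwise the minimum $\mu$ of $|h|$ on the sphere would exceed both $|h(y)|$ and $e$, and since $h$ is open, $h(B(x_0,\rho))$ would contain $B(0,\mu)$ and hence $E$. The lemma now follows from \eqref{sphere} and \eqref{logest}.
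\end{proof}

\begin{proof}[Proof of Theorem \ref{suff}]
Put $H=H(f)$. Every point outside $J(f)$ has a neighbourhood in which all the iterates omit a fixed compact set of positive capacity. Applying Lemma \ref{osclemma} along a finite chain of balls, we see that
\begin{equation}\label{compare}
\ell(f^n(x))-\ell(f^n(y))=O(H^n)
\end{equation}
whenever $x$ and $y$ lie in the same quasi-Fatou component.

We know from \cite[Theorem 1.1]{BFN} that $J(f)\subset\partial A(f)$. If equality fails, then some quasi-Fatou component contains points $x\in A(f)$ and $y\notin A(f)$. By \eqref{levels} and \eqref{compare}, $s_n-s_{n-1}=O(H^n)$, and so
\begin{equation}\label{contra}
s_n=O(1+H+\dots+H^n).
\end{equation}
This contradicts \eqref{limsup} if $H>1$, and it contradicts $s_{n+1}-s_n\to\infty$ if $H=1$.

Now let $U$ be a hollow quasi-Fatou component. There is a bounded open set $V$ which meets $J(f)$ and has $\partial V\subset U$. Then $V$ meets $A(f)$, whose components are unbounded \cite[Theorem 1.2]{BDF}, so there is a point $x\in U\cap A(f)$. If $U$ is unbounded, then it is completely invariant \cite{NS}. Taking $y=f(x)$ in \eqref{compare} and summing over $n$, we obtain \eqref{contra} again.
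\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
If $\lambda(f)>p>H(f)$, then $s_{n+1}\geq ps_n$ for large $n$, and \eqref{limsup} holds. If $f$ has positive order, then there are $\varepsilon>0$ and infinitely many $n$ such that $\log\log M(r,f)\geq\varepsilon\log r$ for some $r\in[R_n,R_{n+1}]$. For these $n$ we have $s_{n+2}\geq\varepsilon t_n$. Since $t_{n+1}/t_n\to\infty$, this gives \eqref{limsup}.
\end{proof}

\section{Proof of Theorem \ref{plane}}\label{secplane}

Suppose that $J(f)\neq\partial A(f)$. By Theorem \ref{suff} we have $K>1$. We will find disjoint subsets of a fixed disc whose areas are essentially bounded below by the terms $(s_i-s_{i-1})K^{-i}$.

Take $x_0\in\partial A(f)\setminus J(f)$ and a disc $D=B(x_0,4r)$ such that the closed set
\[
X=\C\setminus\bigcup_{n\geq1}f^n(D)
\]
has positive capacity. Then $f^{-1}(X)\subset X$. As $X$ is infinite, Picard's theorem shows that it is unbounded. If $\tilde f$ is conjugate to $f$ by a translation, then Lemma \ref{growth} gives $4M(\rho,\tilde f)\leq M(4\rho,f)$ for large $\rho$, and conversely. Such a conjugation therefore respects the fast escaping set and \eqref{series}, and we may assume that $0\in X$. Put
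\[
\Sigma=\{\log|a|\colon a\in X,\ a\neq0\}.
\]
Choose $x\in A(f)$ and $y\notin A(f)$ in $B(x_0,r)$, and $L$ as in \eqref{levels}. Fix $\eta\in C_0^\infty(D)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B(x_0,2r)$. The function $v_n=\log|f^n|$ is $f^n$-harmonic in $D$. We write $|\cdot|_n$ for $|\cdot|_{f^n}$. Constants in this section do not depend on the indices $n$ and $i$.

\begin{lemma}\label{Ylemma}
There are positive constants $\kappa$, $r_0$ and $c_1$ such that
\[
Y=\{z\colon|z|\geq r_0,\ \dist(\log|z|,\Sigma)\geq\kappa\}
\]
satisfies $f(Y)\subset Y$, and $|f(z)|\geq2|z|$ for $z\in Y$. Moreover, if $N_i=c_1t_i/t_{i-1}$ and $i$ is large, then
\begin{equation}\label{far}
\dist(\log|f(z)|,\Sigma)\geq2N_i\quad\text{for }z\in Y\text{ with }|z|\geq R_{i-1}.
\end{equation}
\end{lemma}

\begin{proof}
Write $f=g\circ\chi$, with $g$ entire, $\chi$ quasiconformal and $\chi(0)=0$. Put $P(\rho)=M(\rho,\chi)$. Then $\log P(\rho)=O(\log\rho)$, and by quasisymmetry there is $b>1$ such that $\chi(B(0,b\rho))\supset B(0,2P(\rho))$ for all $\rho$. For large $\rho$ and $\rho'\geq\rho$, the three circles theorem gives
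\begin{equation}\label{convex}
\log\frac{M(b\rho',f)}{M(\rho',f)}\geq\log\frac{M(2P(\rho'),g)}{M(P(\rho'),g)}
\geq c\,\frac{\log M(P(\rho),g)}{\log P(\rho)}\geq c\,\frac{\log M(\rho,f)}{\log\rho}.
\end{equation}

Put $\kappa=1+\log b$. If $z\in Y$ and $a\in X\setminus\{0\}$, then $h(\zeta)=f(z\zeta)/a$ omits $0$ and $1$ in $A(e^{-\kappa},e^\kappa)$, because $f^{-1}(X)\subset X$. Schottky's theorem extends to $K$-quasiregular mappings by Sto\"{\i}low factorization, and gives
\[
\log^+|h(\zeta)|\leq C(1+\log^+|h(1)|)\quad\text{for }1\leq|\zeta|\leq b.
\]
The same holds for $1/h$. Using one fixed $a$, we see that $\log|f(z)|\geq c\log M(|z|,f)\geq\log(2|z|)$ if $r_0$ is large. Using all $a$, we see that
\[
\log\frac{M(b|z|,f)}{M(|z|,f)}\leq C\bigl(1+\dist(\log|f(z)|,\Sigma)\bigr).
\]
The left side tends to infinity with $|z|$, so $f(Y)\subset Y$ for large $r_0$. Finally, \eqref{far} follows from \eqref{convex} with $\rho=R_{i-1}$ and $\rho'=|z|$.
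\end{proof}

\begin{lemma}\label{edge}
Let $E_n=\{z\in D\colon\dist(v_n(z),\Sigma)\leq\kappa+1\}$. Then
\[
\int_{E_n}\eta^2|\nabla v_n|_n^2\leq CK^n.
\]
\end{lemma}

\begin{proof}
Write $f^n=g_n\circ\chi_n$ in $D$, where $\chi_n$ maps $D$ quasiconformally onto the unit disc $\D$ and $g_n$ is holomorphic. If $\zeta\in\chi_n(E_n)$, then $g_n$ omits $0$ and a value of modulus comparable to $|g_n(\zeta)|$. By Landau's theorem, $|g_n'(\zeta)/g_n(\zeta)|\leq C/(1-|\zeta|)$. Put $\tilde\eta=\eta\circ\chi_n^{-1}$. A change of variables, Hardy's inequality in $\D$ and \eqref{ell} give
\[
\int_{E_n}\eta^2|\nabla v_n|_n^2=\int_{\chi_n(E_n)}\tilde\eta^2\Bigl|\frac{g_n'}{g_n}\Bigr|^2
\leq C\int_\D|\nabla\tilde\eta|^2=C\int_D|\nabla\eta|_n^2\leq CK^n.\qedhere
\]
\end{proof}

\begin{lemma}\label{gaps}
For large $i$ there exists $\tau_i\in\Sigma$ such that the interval $(\tau_i,\tau_i+2N_i)$ is contained in $[t_i,t_{i+4}]$ and does not meet $\Sigma$.
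\end{lemma}

\begin{proof}
First we show that $Y\neq\emptyset$. Otherwise $E_n$ contains the set where $v_n\geq\log r_0$. Apply \eqref{sphere} to $\max\{v_{n+L},\log r_0\}$, using the maximum and minimum principles and \eqref{levels}. Lemma \ref{edge} and \eqref{ell} then give $t_n-t_{n-1}=O(K^n)$, which is impossible since $t_n/t_{n-1}\to\infty$.

Next, $\Sigma$ meets $[t_i,t_{i+3}]$ for large $i$. Otherwise the closed ring $V=\overline{A(R_{i+1},R_{i+2})}$ lies in $Y$. Its inner boundary is mapped into $V$, so $\bigcup_{n\geq0}f^n(V)$ is an unbounded connected subset of $Y$. This is impossible because $\Sigma$ is not bounded above.

Now fix an orbit in $Y$. It tends to infinity. For large $i$, its first point $z$ of modulus at least $R_{i+3}$ satisfies $|z|\leq R_{i+4}$, and the preceding point has modulus at least $R_{i+2}$. By \eqref{far}, $\dist(\log|z|,\Sigma)\geq2N_i$. We take $\tau_i$ to be the largest element of $\Sigma$ below $\log|z|$.
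\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
For large $i$ put $n=i+4+L$ and
\[
P_i=\{z\colon\tau_i+\kappa<\log|z|<\tau_i+N_i\},\qquad\Omega_i=\{z\in D\colon f^n(z)\in P_i\}.
\]
By Lemma \ref{gaps}, $P_i\subset Y$. On the other hand, all preimages of points of $P_i$ have modulus at least $R_{i-1}$, so $P_i\cap f(Y)=\emptyset$ by \eqref{far}. Hence the orbit of a point of $\Omega_i$ enters the invariant set $Y$ exactly at time $n$. It follows that the sets $\Omega_i$ are pairwise disjoint.

We estimate their areas $|\Omega_i|$. Put $v=v_n-\tau_i-\kappa$, $N=N_i-\kappa$ and $W=\sqrt N$, so that $\Omega_i=\{0<v<N\}$. Define
\[
\Phi(t)=\min\{t,1\}\Bigl(\frac1{t+W}-\frac1{N+W}\Bigr)\quad\text{for }0\leq t\leq N,
\]
and $\Phi(t)=0$ otherwise. On $(0,N)$ we have $0\leq\Phi(t)\leq(t+W)^{-1}$ and, for $t\neq1$,
\[
(t+W)^{-2}\leq-\Phi'(t)+3W^{-1}\mathbf 1_{(0,1)}(t).
\]
Testing the equation for $v$ with $\eta^2\Phi(v)$ gives
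\[
-\int_{\Omega_i}\eta^2\Phi'(v)|\nabla v|_n^2\leq2\int_{\Omega_i}\eta\,\Phi(v)|\nabla v|_n|\nabla\eta|_n.
\]
Since $\{0<v<1\}\subset E_n$, we deduce from Lemma \ref{edge} and \eqref{ell} that
\[
I=\int_{\Omega_i}\frac{\eta^2|\nabla v|_n^2}{(v+W)^2}\leq C\bigl(IK^n|\Omega_i|\bigr)^{1/2}+\frac{CK^n}{W}.
\]
Hence $I\leq CK^n(|\Omega_i|+W^{-1})$.

By \eqref{levels} and Lemma \ref{gaps} we have $v(x)\geq N$ and $v(y)\leq0$. So $v$ takes every value in $[0,N]$ on each circle $\partial B(x_0,\rho)$ with $r<\rho<2r$. Integrating over these circles, we obtain
\[
r\log\frac{N+W}{W}\leq\int_{\Omega_i}\frac{\eta|\nabla v|}{v+W}\leq|\Omega_i|^{1/2}(K^nI)^{1/2}\leq CK^n\bigl(|\Omega_i|+W^{-1}\bigr).
\]
Thus
\[
K^{-i}\log N_i\leq C\bigl(|\Omega_i|+N_i^{-1/2}\bigr).
\]
The right side is summable over those $i$ for which $N_i\geq i^4$. The left side is summable over the other $i$, since $K>1$. As $\log N_i=s_i-s_{i-1}+\log c_1$, the series $\sum(s_i-s_{i-1})K^{-i}$ converges. Then so does $\sum s_iK^{-i}$, contrary to \eqref{series}.
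\end{proof}

\section{Proof of Theorem \ref{WV}}\label{secWV}

In this section constants depend only on $m$ and $K$. The normality criterion of Miniowitz \cite{Min}, which is used in \cite{BDF}, needs omitted values that are uniformly separated on the sphere. We need a version of Rickman's Picard theorem for values of widely different moduli. We prove it by the method of Lewis \cite{Lewis}.

\begin{proposition}\label{rickman}
There are constants $L>1$ and $q$ with the following property. Let $B$ be a ball and let $h$ be $K$-quasiregular in $LB$. Then there are at most $q$ real numbers such that, whenever
\begin{equation}\label{omit}
a\notin h(LB)\quad\text{and}\quad\inf_B|h|<|a|<\sup_B|h|,
\end{equation}
the number $\log|a|$ is within $\log10$ of one of them.
\end{proposition}

\begin{proof}
Fix an integer $k\geq3\Theta$ and put $\Lambda=2^k$ and $L=100\Lambda$. It suffices to bound $p$ when $a_0,\dots,a_{p+1}$ satisfy \eqref{omit} and $|a_{j+1}|\geq10|a_j|$. We may assume that $p\geq4\Theta+1$.

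The mapping $g=h-a_0$ omits $0$ and the points $b_j=a_j-a_0$, $1\leq j\leq p$. We have $|b_{j+1}|\geq8|b_j|$, and $|g|$ takes all the values $|b_j|$ in $B$. After a dilation, $|b_1|=1$. Put $u=\log|g|$ and $\omega(x,\rho)=\sup_{B(x,\rho)}|u|$.

Suppose that $u(x)=0$ and that $B(x,32\Lambda\rho)$ is relatively compact in $LB$. We claim that there is a zero $y$ of $u$ with
\begin{equation}\label{step}
|y-x|\leq16\Lambda\rho\quad\text{and}\quad\omega(x,8\Lambda\rho)\leq C_1\,\omega(y,\rho/2).
\end{equation}
Indeed, let $|u|$ attain its maximum over $\overline{B(x,8\Lambda\rho)}$ at $z$, and let $y$ be a zero of $u$ nearest to $z$. Then $d=|y-z|\leq8\Lambda\rho$, and $u$ has constant sign in $B(z,d)$. Harnack's inequality compares $u(z)$ with the value of $u$ at the point of $[y,z]$ at distance $d/(32\Lambda)$ from $y$. This gives \eqref{step}.

Start with a zero $x\in B$ of $u$, and let $\rho$ be the diameter of $B$, so that $\omega(x,\rho)\geq\log|b_p|$. As long as $\omega(x,8\Lambda\rho)>C_1\omega(x,\rho)$, replace $(x,\rho)$ by $(y,\rho/2)$. This increases $\omega(x,\rho)$, and the balls $B(x,32\Lambda\rho)$ are nested. By uniform continuity the process stops. We obtain a ball $B'=B(x,\rho)$ such that
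\[
u(x)=0,\qquad S=\sup_{B'}|u|\geq\log|b_p|\geq4\Theta,\qquad\sup_{8\Lambda B'}|u|\leq C_1S.
\]
Applying \eqref{harnack} $k$ times, we see that $\sup_{\Lambda B'}u\geq3S$.

The functions $u_j=\log(|g-b_j|/|b_j|)$ are $g$-harmonic, and
\[
u_j(x)\leq\log2,\qquad\sup_{\Lambda B'}u_j\geq\log(e^{2S}-1)\geq S+\log2,\qquad\sup_{8\Lambda B'}u_j\leq C_1S+1.
\]
By the second inequality in \eqref{harnack}, there is $z_j\in\overline{2\Lambda B'}$ with $u_j(z_j)\leq\log2-S/\Theta$. By the first, $\osc_{4\Lambda B'}u_j\leq CS$. Hence \eqref{decay} gives a constant $\delta\in(0,1)$ such that
\[
u_j\leq\log2-\frac{S}{2\Theta}<-\log2\quad\text{in }B(z_j,\delta\rho).
\]
This means that $|g-b_j|<|b_j|/2$ there. So the balls $B(z_j,\delta\rho)$ are disjoint subsets of $4\Lambda B'$, and $p\leq(4\Lambda/\delta)^m$.
\end{proof}

The function $\mu(r)=\log M(r,f)$ need not be convex in $\log r$; see \cite{BDF}. The next lemma replaces convexity.

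\begin{lemma}\label{holder}
There are constants $c,\alpha>0$ such that
\[
\mu(r)-\mu(r-d)\geq c\,(d/r)^\alpha\nu(r)\quad\text{for }0<d\leq r/2.
\]
\end{lemma}

\begin{proof}
Let $d\leq r/4$, and let $z$ be a point of maximum modulus on $\partial B(0,r-d)$. For $0\leq j\leq3$, let $B_j$ be the ball of radius $d/2$ whose centre lies on $[0,z]$ at distance $jd/2$ from $z$. Then $2B_j\subset B(0,r)$, consecutive balls share a ball of radius $d/4$, and $B_3\subset B(0,r-2d)$. Three applications of \eqref{weak} to $u=\mu(r)-\log|f|$ give
\[
\mu(r)-\mu(r-d)=u(z)\geq c_0^3\bigl(\mu(r)-\mu(r-2d)\bigr).
\]
Hence $\mu(r)-\mu(r-2^{-j}r)\geq c_0^{3(j-1)}\nu(r)$ for $j\geq1$. The lemma follows since $\mu$ is increasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{WV}]
Put $\gamma=1/(2\alpha(m+2))$. Let $F$ be the set of $r$ for which \eqref{cover} fails at some point $x$ of maximum modulus on $\partial B(0,r)$. Let $S$ be large, let $N$ be a power of $2$, and put
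\[
F_N=\{r\in F\cap[S,2S]\colon N\leq\nu(r)<2N\}.
\]
This set is empty unless $N>\frac12\min_{[S,2S]}\nu$, so we may assume that $N$ is large. Put $\rho=S(2N)^{-\gamma}/(8L)$, and cover $\overline{B(0,2S)}$ by at most $CN^{m\gamma}$ balls $B(z_i,\rho)$. Apply Proposition \ref{rickman} to $f$ and each ball $B_i=B(z_i,7\rho)$. Let $\mathcal V$ be the set of all the numbers obtained. It has at most $CN^{m\gamma}$ elements.

Let $r\in F_N$, let $x$ be a point where \eqref{cover} fails, and choose $i$ with $|x-z_i|<\rho$. Then
\[
B(x,6\rho)\subset B_i\quad\text{and}\quad LB_i\subset B(x,r\nu(r)^{-\gamma}).
\]
The set $B(x,3\rho)\cap B(0,r-\rho)$ contains a ball of radius $\rho$. On this ball, Lemma \ref{holder} gives
\[
\log|f|\leq\mu(r)-cN^{1-\alpha\gamma}.
\]
Applying \eqref{weak} in $B(x,3\rho)$ to $\sup_{B(x,6\rho)}\log|f|-\log|f|$, and evaluating at $x$, we deduce that
\[
\sup_{B_i}\log|f|\geq\mu(r)+cN^{1-\alpha\gamma}.
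\]
Since $\alpha\gamma<1/2$ and $N$ is large, every point $a$ of the annulus in \eqref{cover} satisfies $\inf_{B_i}|f|<|a|<\sup_{B_i}|f|$. Some such $a$ is omitted in $LB_i$. Therefore $\mu(r)$ is within $\sqrt{2N}+\log10\leq2\sqrt N$ of an element of $\mathcal V$.

If $r'<r$ are points of $F_N$ which correspond to the same element of $\mathcal V$, then Lemma \ref{holder} gives
\[
c\Bigl(\frac{r-r'}{r}\Bigr)^\alpha N\leq\mu(r)-\mu(r')\leq4\sqrt N.
\]
Thus $r-r'\leq CSN^{-1/(2\alpha)}$, and $F_N$ has outer measure at most
\[
CSN^{m\gamma-1/(2\alpha)}=CSN^{-2\gamma}.
\]
Summing over $N$ gives the bound $CS(\min_{[S,2S]}\nu)^{-2\gamma}$ for $F\cap[S,2S]$. The theorem follows because $\nu(r)\to\infty$.
\end{proof}

\section{Failure of the identity $J(f)=\partial A(f)$}\label{secex}

\subsection{Interpolating between power mappings}
Let $Q=[-\pi/2,\pi/2]^{m-1}$ and $\Pi=\{x\in\R^m\colon x_m=0\}$. Choose a bi-Lipschitz map $\xi\mapsto\xi^*$ of $Q$ onto the closed ball of radius $\pi/2$ in $\R^{m-1}$ which is the identity for $|\xi|\leq1$. If $m=2$, take the identity. The Zorich map
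\[
Z(\xi,t)=e^t\Bigl(\frac{\sin|\xi^*|}{|\xi^*|}\,\xi^*,\ \cos|\xi^*|\Bigr)
\]
is a homeomorphism of $Q\times\R$ onto $\{x_m\geq0\}\setminus\{0\}$, whose inverse we denote by $Z^{-1}$. Repeated reflection in the faces of $Q\times\R$ and in $\Pi$ extends $Z$ to a quasiregular mapping of $\R^m$; see \cite[I.3.3]{Rickman}. We have $|Z(\xi,t)|=e^t$ and
\begin{equation}\label{nearconf}
Z'(\xi,t)=e^t\bigl(\mathrm{Id}+O(|\xi|)\bigr)\quad\text{as }\xi\to0.
\end{equation}
If $m=2$, then $Z$ is a holomorphic function of $\xi+it$.

For odd $d$, the rule $Z(\xi,t)\mapsto Z(d\xi,dt)$ defines a power mapping. We need to pass from one exponent to a much larger one within a thin shell. For $m\geq3$ the basic step is the interpolation of Burkart, Fletcher and Nicks \cite{BuFN}. It is given there for $m=3$, and we carry it out in all dimensions; see \cite{DS} for an earlier interpolation.

\begin{lemma}\label{interp}
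There exists $H_0(m)\geq1$, with $H_0(2)=1$, such that for each $H>H_0(m)$ there are $\Lambda>1$ and $\varepsilon\in(0,1)$ with the following property. If $d<d'$ are powers of $3$, then there exist $b\in[e^{-\Lambda}(d')^{-3},1]$ and a locally Lipschitz map $T\colon Q\times\R\to\R^m$ such that:
\begin{enumerate}
\item $T(\partial Q\times\R)\subset\Pi$, and $T\circ Z^{-1}$ is $H$-quasiregular in $\{x_m>0\}$;
\item $T(\xi,t)=bZ(d\xi,dt)$ for $t\leq-\Lambda/d$, and $T(\xi,t)=Z(d'\xi,d't)$ for $t\geq-1/d'$;
\item $|T(\xi,t)|\geq be^{-\Lambda-1}$ if $-\Lambda/d\leq t\leq-1/d'$ and $|\xi|\leq\varepsilon|t|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $m=2$. Let $N$ be large, and let $\chi$ be the continuous function which is $1$ on $(-\infty,N-1]$, is $0$ on $[N,\infty)$ and is linear in between. Put
\[
t^*=-\frac{N+1}{d'},\qquad b=e^{(d'-d)t^*},\qquad\Lambda=2N+1,\qquad\varepsilon=\frac1\Lambda,
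\]
and
\[
T(\xi,t)=\chi\bigl(d'(t-t^*)\bigr)\,bZ(d\xi,dt)+\chi\bigl(d(t^*-t)\bigr)\,Z(d'\xi,d't).
\]
Then (ii) holds, and $T$ is holomorphic outside the two strips where a cut-off factor varies. In these strips, the derivative of the term being cut off, divided by the derivative of the other term, has norm at most $Ce^{-2N/3}$ and $C(d'/d)e^{-(d'/d-1)(N-1)}$ respectively. Both bounds tend to $0$ as $N\to\infty$, uniformly for $d'/d\geq3$. So (i) holds for large $N$.

For (iii), if $t\leq-\Lambda/d'$, then the first term has modulus $be^{dt}$ and the second is at most half as large. If $-\Lambda/d'\leq t\leq-1/d'$ and $|\xi|\leq\varepsilon|t|$, then $|d'\xi|\leq1$. The two terms then have non-negative inner product, and one of them has modulus at least $be^{dt}$. In both cases $|T|\geq be^{dt}/2$, which gives (iii).

Now let $m\geq3$. We define a bi-Lipschitz map $\alpha\colon Q\times[0,1]\to3Q\times[0,3]$. On the base and top put $\alpha(\xi,0)=(\xi,0)$ and $\alpha(\xi,1)=(3\xi,3)$. For $\xi\in\partial Q$ put
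\[
\alpha(\xi,t)=\begin{cases}((1+4t)\xi,\,0),&0\leq t\leq\frac12,\\ (3\xi,\,6t-3),&\frac12\leq t\leq1.\end{cases}
\]
Extend this boundary map radially from the centres of the two boxes. Then $\alpha$ preserves orientation and $\alpha(0,t)=(0,3t)$.

Let $\beta$ be a bi-Lipschitz map of the half-shell $\{1\leq|y|\leq e^3,\ y_m\geq0\}$ onto the half-ball $\{|y|\leq e^3,\ y_m\geq0\}$ which fixes the outer hemisphere and the flat part of the boundary pointwise. It can be obtained by rotating such a map of a quarter annulus onto a quarter disc about the $y_m$-axis. It takes the inner hemisphere into $\Pi$. Extend $\beta$ to the whole shell by reflection.

The box $3Q\times[0,3]$ consists of $3^{m-1}$ translates of $Q\times[0,3]$, each of which is mapped by $Z$ onto a half-shell. Put $Z^*=Z$ on the central translate and $Z^*=\beta\circ Z$ on the others. These definitions agree on common faces, because $Z$ maps such faces into $\Pi$. The map $T_0=Z^*\circ\alpha$ is Lipschitz and quasiregular, and it takes $\partial Q\times[0,1]$ into $\Pi$. So it extends by reflection to $\R^{m-1}\times[0,1]$, and there
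\[
T_0(\xi,0)=Z(\xi,0),\qquad T_0(\xi,1)=Z(3\xi,3).
\]
For small $\varepsilon$, the points with $|\xi|\leq2\varepsilon$ are mapped by $\alpha$ into the central translate, so $|T_0|\geq1$ at these points.

Write $d'=3^Jd$, and put $b=e^{-3J}$ and $\Lambda=3/2$. For $1\leq j\leq J$ and $n=3^{-j}d'$, define
\[
T(\xi,t)=e^{-3j-3/2}\,T_0\bigl(n\xi,\,nt+\tfrac32\bigr)\quad\text{for }-\frac3{2n}\leq t\leq-\frac1{2n}.
\]
Below and above these layers use the two formulas in (ii). The pieces fit together continuously, and (iii) holds. Their dilatations are bounded in terms of $m$ alone, which gives (i).
\end{proof}

\subsection{The mapping}
Fix $H>H_0(m)$ and $(\sigma_n)$ as in Theorem \ref{example}. For $k\geq0$ put
\[
d_k=3^{n_k},\qquad n_k=N_0+\sum_{j=1}^{k+1}\lceil\sigma_j\rceil,
\]
where the integer $N_0$ is large. In particular we require $d_0\geq10\Lambda$. The sequence $(d_k)$ is strictly increasing, and since $H>1$,
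\begin{equation}\label{dsum}
\sum_{k=0}^\infty H^{-k}\log d_k<\infty.
\end{equation}
For $k\geq1$, let $T_k$ and $b_k$ be given by Lemma \ref{interp} for the pair $d_{k-1}<d_k$. Put $\tau_0=0$, $\tau_1=2$, $\tau_2=2d_0-\log b_1$ and
\begin{equation}\label{tau}
\tau_{k+1}=\tau_k+d_{k-1}(\tau_k-\tau_{k-1})-\log b_k\quad\text{for }k\geq2.
\end{equation}
By Lemma \ref{interp} (ii), these choices make
\[
G(\xi,t)=\begin{cases}Z(d_0\xi,d_0t),&t\leq1,\\ e^{\tau_{k+1}}T_k(\xi,t-\tau_k),&\tau_k-1\leq t\leq\tau_{k+1}-1,\ k\geq1,\end{cases}
\]
continuous on $Q\times\R$. With $p_k=(0,\tau_k)$ and $k\geq1$, we have
\begin{equation}\label{linear}
G(p_k+w)=Z(p_{k+1}+d_kw)
\end{equation}
whenever the last coordinate of $p_k+w$ lies in $[\tau_k-1/d_k,\ \tau_{k+1}-\Lambda/d_k]$.

Put $a_k=H/(1+C_2/d_k)$, with $C_2=C_2(m)$ chosen below. We take $N_0$ so large that $a_0>1$. Define $\Psi\colon Q\times\R\to Q\times\R$ by
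\[
\Psi(p_k+w)=p_k+(d_k^2|w|)^{a_k-1}w\quad\text{for }|w|\leq d_k^{-2},\ k\geq0,
\]
and let $\Psi$ be the identity elsewhere. Finally, put
\[
f=G\circ\Psi\circ Z^{-1}
\]
in the upper half-space, extend $f$ by reflection in $\Pi$, and put $f(0)=0$.

In $B(p_k,d_k^{-2})$ the map $\Psi$ has inner dilatation $a_k$ and outer dilatation $a_k^{m-1}$. On the corresponding set, $f$ is composed of $Z^{-1}$, $\Psi$, a similarity and $Z$, and the Zorich map is used only at points with $|\xi|\leq1/d_k$. By \eqref{nearconf} we can choose $C_2$ so that $Z$ and $Z^{-1}$ together multiply each dilatation by at most $1+C_2/d_k$. Elsewhere $f$ is $H$-quasiregular by Lemma \ref{interp} (i). Hence
\[
K_I(f)\leq H,\qquad K_O(f)\leq H^{m-1},\qquad H(f)\leq H.
\]
By \eqref{linear}, $f$ has unbounded multiplicity, so it is of transcendental type.

\subsection{An invariant neighbourhood of the axis}
Since $\prod(1+C_2/d_j)$ converges, \eqref{dsum} allows us to define $\rho_k>0$ by
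\[
\log\frac1{\rho_k}=2\sum_{j=k}^\infty\frac{\log d_j}{a_ka_{k+1}\cdots a_{j-1}},
\]
where the empty product is $1$. Then
\begin{equation}\label{rho}
\rho_k\leq d_k^{-2}\quad\text{and}\quad(d_k^2\rho_k)^{a_k}=\rho_{k+1}.
\end{equation}
Let $W$ be the union of the rings, double cones and balls
\begin{align*}
S_k&=\{x\colon\tau_k+\tfrac12<\log|x|<\tau_{k+1}-\tfrac12\},&&k\geq0,\\
\Gamma_k&=\{Z(\xi,t)\colon|\xi|<\varepsilon|t-\tau_k|,\ |t-\tau_k|<1\},&&k\geq1,\\
D_k&=Z(B(p_k,\rho_k)),&&k\geq1.
\end{align*}
Then $W$ is open and contains $Z(0,t)$ for all $t>1/2$.

\begin{lemma}\label{invariant}
We have $f(W)\subset W$.
\end{lemma}

\begin{proof}
It follows from \eqref{linear} and \eqref{rho} that $f(D_k)\subset D_{k+1}$.

For $k\geq1$, the function $\log|f|$ has the constant value $u_k=\tau_{k+1}+\log b_k-\Lambda$ on the sphere $\log|x|=\tau_k-\Lambda/d_{k-1}$. The definition of $\tau_{k+1}$ gives
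\begin{equation}\label{uk}
\tau_k+2\leq u_k\leq\tau_{k+1}-1.
\end{equation}
If $k\geq1$ and
\begin{equation}\label{zone}
\tau_k+\frac1{2d_k}<\log|x|\leq\tau_{k+1}-\frac{\Lambda}{d_k},
\end{equation}
then \eqref{linear} gives $\tau_{k+1}+\frac12<\log|f(x)|\leq u_{k+1}$, so $f(x)\in S_{k+1}$. Similarly, if $\frac12<\log|x|\leq\tau_1-\Lambda/d_0$, then $d_0/2<\log|f(x)|\leq u_1$, so $f(x)\in S_1$. In particular, $f(S_k)\subset S_{k+1}$ for all $k\geq0$.

It remains to consider $x=Z(\xi,\tau_k+s)\in\Gamma_k$, where $|s|<1$ and $|\xi|<\varepsilon|s|$. The cases $s>1/(2d_k)$ and $s\leq-\Lambda/d_{k-1}$ are covered by the preceding paragraph. There are three others.

If $|s|\leq1/(2d_k)$, then $f(x)=Z(p_{k+1}+\mu(\xi,s))$ for some $\mu\in(0,d_k]$. Hence $f(x)\in\Gamma_{k+1}$.

If $-1/d_k\leq s<-1/(2d_k)$, then $\log|f(x)|=\tau_{k+1}+d_ks$. Hence $f(x)\in S_k$.

If $-\Lambda/d_{k-1}\leq s\leq-1/d_k$, then Lemma \ref{interp} (iii) gives $\log|f(x)|\geq u_k-1$. The maximum principle, applied to the ball $\log|x|\leq\tau_k-1/d_k$, gives $\log|f(x)|\leq\tau_{k+1}-1$. By \eqref{uk}, again $f(x)\in S_k$.
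\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For $\delta>0$ put $V=\{Z(\xi,t)\colon|\xi|<\delta t,\ 0<t<1\}$. For small $\delta$,
\[
f(V)\subset\{Z(\xi,t)\colon|\xi|<\delta t,\ 0<t<d_0\}\subset V\cup W,
\]
since the open set $W$ contains the compact segment $\{Z(0,t)\colon1\leq t\leq d_0\}$. By Lemma \ref{invariant}, the open set $V\cup W$ is mapped into itself. It does not meet the unit ball, so it is disjoint from $J(f)$. In particular, the ray
\[
\mathcal R=\{Z(0,t)\colon t>0\}
\]
is disjoint from $J(f)$.

For small $t>0$ we have $f(Z(0,t))=Z(0,d_0^{2a_0-1}t^{a_0})$. Since $a_0>1$, the ray $\mathcal R$ contains points with bounded orbits. On the other hand, $\Psi$ preserves the hyperplane $t=\tau_k$, so \eqref{linear} gives
\[
M(e^{\tau_k},f)=e^{\tau_{k+1}}\quad\text{and}\quad f(Z(p_k))=Z(p_{k+1})\quad\text{for }k\geq1.
\]
Thus $|f^n(Z(p_1))|=M^n(e^2,f)=e^{\tau_{n+1}}$, and $Z(p_1)\in\mathcal R\cap A(f)$. As $\mathcal R$ is connected, it meets $\partial A(f)$. Therefore $J(f)\neq\partial A(f)$.

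Finally, $\log\log M^n(e^2,f)=\log\tau_{n+1}\geq\log d_{n-1}\geq\sigma_n$ for all $n\in\N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
Take $\sigma_n=H^n/n^2$ in the construction. Then $\log d_k$ is asymptotic to a constant multiple of $H^k/k^2$. From \eqref{tau} and the bounds for $b_k$ we obtain
\[
\log\tau_{k+1}=\log\tau_k+\log d_{k-1}+O(1).
\]
Hence $\log\tau_{k+1}\sim H\log\tau_k$ and $\log d_k\sim(H-1)\log\tau_{k+1}$.

Let $1<p<H$ and let $k$ be large. If $\tau_k\leq t\leq4\tau_k$, then $\log M(e^t,f)\geq\tau_{k+1}\geq t^p$. If $4\tau_k\leq t\leq\tau_{k+1}$, then \eqref{linear} gives
\[
\log M(e^t,f)\geq\log M(e^{t-1},f)\geq d_k(t-1-\tau_k)\geq\tfrac12d_kt\geq\tau_{k+1}^{p-1}t\geq t^p.
\]
Thus $\lambda(f)\geq H$. Since $J(f)\neq\partial A(f)$, part (i) gives $\lambda(f)\leq H(f)\leq H$, and so $\lambda(f)=H(f)=H$.
\end{proof}

\end{document}
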